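\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Gt}{\widetilde{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Mean field equations on multiply connected domains]{A short proof of existence and uniqueness for mean field equations on multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^2$ be a bounded domain of class $C^1$, possibly with holes. Bartolucci and Lin proved that the problem
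\[
\Delta u+\rho\frac{e^u}{\int_\Om e^u}=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\]
has at most one solution for $\rho\le 8\pi$, that this solution is strictly stable, and that solvability at $\rho=8\pi$ is decided by the sign of an explicit integral at a maximum point of the Robin function. We give a short proof of these results, including their weighted versions.

Bol's inequality on $\Om$ follows by counting area modulo $8\pi$. It yields a differential inequality for level sets, which we integrate three times: for the difference of two solutions, for an eigenfunction, and for the difference between the Green function and a solution. The proof uses no symmetrization, no continuation in $\rho$, and no construction or asymptotic expansion of bubbling solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\Om\subset\R^2$ is a bounded connected open set of class $C^1$. We study the mean field equation
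\begin{equation}\label{mfe}
\Delta u+\rho\frac{e^u}{\int_\Om e^u}=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\end{equation}
whose solutions are the critical points in $H^1_0(\Om)$ of
\[
J_\rho(u)=\frac12\int_\Om|\nabla u|^2-\rho\log\int_\Om e^u .
\]
It arises in conformal geometry and in Onsager's theory of point vortices \cite{CLMP1,CLMP2,K}. By Moser's inequality \cite{Mo}, $J_\rho$ has a minimizer when $\rho<8\pi$. At $\rho=8\pi$ solvability depends on the shape of $\Om$. For simply connected domains, Suzuki \cite{Su} proved uniqueness when $\rho<8\pi$, and Chang, Chen and Lin \cite{CCL} settled both uniqueness and existence at $\rho=8\pi$. Bartolucci and Lin \cite{BL} removed the topological restriction.

To state their results, let $G$ be the Dirichlet Green function of $-\Delta$ in $\Om$. Its regular part and the Robin function are
\[
\Gt(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|,\qquad \gamma(x)=\Gt(x,x).
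\]
At a critical point $q$ of $\gamma$, put
\[
D(q)=\lim_{\ve\to0}\int_{\Om\setminus B_\ve(q)}\frac{e^{8\pi(\Gt(x,q)-\gamma(q))}-1}{|x-q|^4}\,dx-\int_{\R^2\setminus\Om}\frac{dx}{|x-q|^4}.
\]

\begin{theorem}[\cite{BL}]\label{T1}
Problem \eqref{mfe} is solvable at $\rho=8\pi$ if and only if $D(q)>0$ at some maximum point $q$ of $\gamma$.
\end{theorem}

\begin{theorem}[\cite{BL}]\label{T2}
For $\rho\le8\pi$, problem \eqref{mfe} has at most one solution, and the linearized operator at a solution has positive first eigenvalue.
\end{theorem}

The proof in \cite{BL} has three stages. First, Bol's isoperimetric inequality is extended to domains with holes by a case analysis, which is also followed in \cite{BCJL}. Next, symmetrization and a comparison of radial eigenvalue problems give nondegeneracy, and continuation in $\rho$ gives uniqueness. Finally, the necessity of $D(q)>0$ is obtained by constructing bubbling solutions for perturbed weights and using a sharp expansion of $\rho-8\pi$ along them.

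The uniqueness step has since been shortened. Gui and Moradifam \cite{GM} avoid continuation by symmetrizing the difference of two solutions; on domains with holes they quote the Bol inequality of \cite{BL}. Gui, Hang and Moradifam \cite{GHM} prove the related sphere covering inequality without symmetrization, through a monotone quantity in the tradition of Bandle \cite{Ba} and Suzuki \cite{Su}. Their method is the closest to ours.

We prove both theorems from standard elliptic theory, the Moser--Trudinger inequality, and the following two classical results. The first is Bol's inequality for a disc \cite{Bo,Ba,Su}.

\begin{thm}\label{TA}
Let $O\subset\R^2$ be the interior of a smooth Jordan curve. Let $v$ be $C^2$ and satisfy $\Delta v+e^v\ge0$ in a neighborhood of $\ov O$. Then
\[
2\Big(\int_{\pa O}e^{v/2}ds\Big)^2\ge M(8\pi-M),\qquad M=\int_Oe^v .
\]
\end{thm}

No bound on $M$ is needed here, as the inequality is trivial for $M\ge8\pi$. The second result is the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL}. It enters only in the sufficiency part of Theorem \ref{T1}.

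\begin{thm}\label{TB}
Every bounded, compactly supported probability density $f$ on $\R^2$ satisfies
\[
\int f\log f+2\iint\log|x-y|\,f(x)f(y)\,dx\,dy\ge-1-\log\pi .
\]
\end{thm}

The simplification comes from three observations.

\smallskip
(1) Extend the profile $s(8\pi-s)$ periodically from $[0,8\pi]$. The extension is even and subadditive, and it bounds the length of every Jordan curve in $\Om$, whatever holes the curve surrounds. Bol's inequality on $\Om$ follows by summing over boundary curves. The summation generalizes the one used in \cite{CCL} inside a simply connected domain.

(2) Bol's inequality gives one differential inequality, valid on the whole range of a function that is constant on $\pa\Om$. Uniqueness and nondegeneracy each follow by writing down a primitive that vanishes at both ends of the range. For uniqueness this primitive is the quantity of \cite{GHM}, with the total mass $\rho$ in place of the area of the sphere. For nondegeneracy we use a linear analogue.

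(3) The same inequality applies to $8\pi G(\cdot,q)-u$. The corresponding primitive increases from $0$ to $8\pi D(q)$. So $D(q)>0$ whenever a solution $u$ exists at $\rho=8\pi$.

\smallskip
To our knowledge, the use of the periodic profile in (1), the linear identity in (2), and the argument (3) are new. The sufficiency part of Theorem \ref{T1} follows known lines: we use the test functions of \cite{BL} and the free energy approach of \cite{CLMP1,CLMP2}, and include complete proofs.

\begin{remark}
Theorems \ref{T1} and \ref{T2} are the case $h\equiv1$ of Theorems \ref{T41} and \ref{T31} below, which cover all the weights $h$ allowed in \cite{BL}. We do not revisit the further results of \cite{BL} on the critical points of $\gamma$ and on statistical ensembles.
\end{remark}

Section \ref{sec2} contains Bol's inequality. The level set inequality and Theorem \ref{T2} are proved in Section \ref{sec3}, and Theorem \ref{T1} in Section \ref{sec4}.

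\section{Bol's inequality on multiply connected domains}\label{sec2}

Let $\Om^*$ be the simply connected domain enclosed by the outer boundary curve of $\Om$. From now on we consider
\begin{equation}\label{wmfe}
\Delta u+\rho\frac{he^u}{\int_\Om he^u}=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\end{equation}
under the standing assumption
\begin{equation}\label{hyp}
\begin{gathered}
h\in C(\ov{\Om^*})\text{ is positive},\\
\log h\text{ is subharmonic in }\Om^*\text{ and harmonic in }\Om .
\end{gathered}
\end{equation}
By elliptic regularity, solutions in $H^1_0(\Om)$ are continuous on $\ov\Om$ and real analytic in $\Om$. Conversely, classical solutions belong to $H^1_0(\Om)$.

Given a solution $u$ with $\rho>0$, extend it by zero to $\Om^*$ and set
\[
\lambda=\frac{\rho}{\int_\Om he^u},\qquad V=\lambda he^u,\qquad m(E)=\int_EV\,dx,\qquad \ell(\Gamma)=\int_\Gamma\sqrt V\,ds .
\]
Then $u\ge0$ and $m(\Om)=\rho$. The function $V$ is continuous and lies between two positive constants.

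\begin{theorem}\label{T21}
Let $u$ solve \eqref{wmfe} with $0<\rho\le8\pi$, and let $\omega\Subset\Om$ be a nonempty open set with smooth boundary. Then
\[
2\ell(\pa\omega)^2\ge m(\omega)\big(8\pi-m(\omega)\big).
\]
The inequality is strict unless $\pa\omega$ is a single Jordan curve.
\end{theorem}

Let $P:\R\to[0,\infty)$ be the $8\pi$-periodic function with $P(s)=s(8\pi-s)$ on $[0,8\pi]$. It is even, and $P(s)\le8\pi|s|$. It is also subadditive. Indeed, if $s,t\ge0$ and $s+t\le8\pi$, then
\[
P(s)+P(t)-P(s+t)=2st\ge0.
\]
If $s,t\in[0,8\pi]$ and $s+t>8\pi$, apply this to $8\pi-s$ and $8\pi-t$.

\begin{lemma}\label{L22}
Under the assumptions of Theorem \ref{T21}, every smooth Jordan curve $\Gamma\subset\Om$, with interior $O\Subset\Om^*$, satisfies $2\ell(\Gamma)^2\ge P(m(O))$.
\end{lemma}

\begin{proof}
Theorem \ref{TA} remains true when $v$ is continuous and $\Delta v+e^v\ge0$ holds in distributions. To see this, fix $\delta>0$. For small $\ve$ the mollification $v_\ve$ satisfies $\Delta v_\ve+e^{v_\ve+\delta}\ge0$ near $\ov O$. Apply Theorem \ref{TA} to $v_\ve+\delta$, and let $\ve\to0$ and then $\delta\to0$.

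We use this for two choices of $v$. Let $\Phi$ be the logarithmic potential with $\Delta\Phi=V\mathbf 1_\Om$; it is continuous and subharmonic. The function $u+\Phi$ is harmonic in $\Om$, is at least $\Phi$ everywhere, and equals $\Phi$ on $\Om^*\setminus\Om$. It therefore has the local sub-mean value property at every point of $\Om^*$. Hence $\Delta u\ge-V$, and so $\Delta\log V+V\ge0$ in $\Om^*$. The choice $v=\log V$ proves the lemma when $m(O)\le8\pi$.

Next take $v=\log(\tau h)$, divide by $\tau$ and let $\tau\to0$. This gives $(\int_\Gamma\sqrt h\,ds)^2\ge4\pi\int_Oh$. Since $V\ge\lambda h$, with equality outside $\Om$,
\[
2\ell(\Gamma)^2\ge8\pi\lambda\int_Oh\ge8\pi\,m(O\setminus\Om)\ge8\pi\big(m(O)-8\pi\big).
\]
When $m(O)>8\pi$, the last expression is at least $P(m(O)-8\pi)=P(m(O))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T21}]
Let $\Gamma_1,\dots,\Gamma_N$ be the components of $\pa\omega$, with interiors $O_1,\dots,O_N$. For suitable signs, $\mathbf 1_\omega=\sum_j\pm\mathbf 1_{O_j}$ almost everywhere. Thus $m(\omega)=\sum_j\pm m(O_j)$, and
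\[
P(m(\omega))\le\sum_jP(m(O_j))\le2\sum_j\ell(\Gamma_j)^2\le2\ell(\pa\omega)^2 .
\]
The last inequality is strict if $N\ge2$. Finally, $0\le m(\omega)\le8\pi$, so the left side equals $m(\omega)(8\pi-m(\omega))$.
\end{proof}

\section{Level sets and uniqueness}\label{sec3}

The linearization of \eqref{wmfe} at a solution $u$ is the operator
\[
L\varphi=-\Delta\varphi-V(\varphi-\ov\varphi),\qquad V=\frac{\rho he^u}{\int_\Om he^u},\qquad \ov\varphi=\frac{\int_\Om he^u\varphi}{\int_\Om he^u},
\]
acting on $H^1_0(\Om)$.

\begin{theorem}\label{T31}
Assume \eqref{hyp} and $\rho\le8\pi$. Then \eqref{wmfe} has at most one solution. At a solution there is $\delta>0$ such that
\begin{equation}\label{coercive}
\int_\Om|\nabla\varphi|^2-\int_\Om V(\varphi-\ov\varphi)^2\ge\delta\int_\Om|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(\Om).
\end{equation}
In particular, the first eigenvalue of $L$ is positive.
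\end{theorem}

Fix a solution $u$ with $0<\rho\le8\pi$. We shall use functions $w$ that equal a constant $c$ on $\pa\Om$ and are of one of the following two types.

\begin{itemize}
\item[(a)] $w\in C(\ov\Om)$ is nonconstant, $\Delta w=g(w)V$ in $\Om$, and $\int_\Om g(w)V=0$. Here $g(t)=1-e^t$, or $g(t)=-\kappa t$ with $\kappa>0$.
\item[(b)] $\rho=8\pi$ and $w=8\pi G(\cdot,q)-u+c$ for some $q\in\Om$. Here $\Delta w=V-8\pi\delta_q$, and we put $g\equiv1$ and $w(q)=+\infty$.
\end{itemize}

In both cases the measure $\Delta w$ has total mass zero. On the interval $T=(\inf w,\sup w)$ define
\[
n(t)=m(\{w<t\}),\qquad F(t)=\int_{\{w<t\}}g(w)V .
\]
Away from the possible pole, $w$ is real analytic and nonconstant, so its critical set has measure zero. By the coarea formula, $w^{-1}$ maps null sets to null sets, $n$ is absolutely continuous, and
\[
n'(t)=\int_{\{w=t\}}\frac{V}{|\nabla w|}\,ds\qquad\text{for a.e. }t .
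\]
On $T$ we have $0<n<\rho$, and $F$ is continuous and positive. Positivity is clear in case (b). In case (a) it holds because $g(t)$ has the sign of $-t$ and $F(t)=-\int_{\{w>t\}}g(w)V$.

\begin{lemma}\label{L32}
For $w$ of type {\rm(a)} or {\rm(b)},
\begin{equation}\label{key}
2Fn'\ge n(\rho-n)\qquad\text{a.e. in }T,
\end{equation}
and the inequality is strict on a set of positive measure.
\end{lemma}

\begin{proof}
Put $\omega_t=\{w<t\}$ if $t<c$, and $\omega_t=\{w>t\}$ if $t>c$. By Sard's theorem, for a.e.\ $t\in T$ the set $\omega_t\Subset\Om$ has the smooth boundary $\{w=t\}$. Since $\Delta w$ has total mass zero, the divergence theorem in $\omega_t$ gives $\int_{\pa\omega_t}|\nabla w|\,ds=F(t)$ on both sides of $c$. Also $m(\omega_t)$ is either $n(t)$ or $\rho-n(t)$. By the Cauchy--Schwarz inequality and Theorem \ref{T21},
\begin{equation}\label{chain}
2Fn'\ge2\ell(\pa\omega_t)^2\ge m(\omega_t)\big(8\pi-m(\omega_t)\big)\ge n(\rho-n).
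\end{equation}
This proves \eqref{key}, with strict inequality if $\rho<8\pi$.

Suppose now that equality holds almost everywhere in \eqref{key}, hence throughout \eqref{chain}. Then for a.e.\ $t\in T$ the set $\omega_t$ is the interior of one Jordan curve, and $|\nabla w|/\sqrt V$ is constant on that curve. The constant is $F(t)/\ell(\pa\omega_t)$. By continuity,
\begin{equation}\label{grad}
|\nabla w|=k(w)\sqrt V\quad\text{in }\Om\cap w^{-1}(T),\qquad k=F\sqrt{\frac{2}{n(\rho-n)}},
\end{equation}
where $k$ is continuous and positive on $T$. We reach a contradiction in three steps.

\smallskip
\emph{Step 1: $c\in T$.} Otherwise $c$ is an endpoint of $T$. Let $t\to c$ through values where equality holds. Then $m(\omega_t)\to\rho$, while $2\ell(\pa\omega_t)^2=n(\rho-n)\to0$. Since $V$ lies between positive constants, this violates the Euclidean isoperimetric inequality.

It follows that $Z=\{x\in\Om:w(x)=c\}$ is nonempty. By \eqref{grad}, we also have $C^{-1}\le|\nabla w|\le C$ near $\pa\Om$.

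\smallskip
\emph{Step 2: $Z$ accumulates at $\pa\Om$.} Otherwise $Z$ is compact, and some Jordan curve $\Gamma\subset\Om$ close to $\pa\Om^*$ contains $Z$ in its interior. On $\Gamma$ the function $w-c$ has a fixed sign. Hence $\Gamma\subset\omega_t$ for some $t$ near $c$ for which $\omega_t$ is the interior of a Jordan curve. Then $Z\subset\omega_t$, contrary to the definition of $\omega_t$.

\smallskip
\emph{Step 3: rescaling.} Take $x_j\in Z$ with $d_j=\dist(x_j,\pa\Om)\to0$. Extend $w$ by $c$ outside $\Om$, and put
\[
W_j(y)=\frac{w(x_j+d_jy)-c}{d_j}.
\]
Then $W_j(0)=0$, and $W_j$ is $C$-Lipschitz on any fixed ball once $j$ is large. Since $\pa\Om$ is $C^1$, a subsequence of the domains $(\Om-x_j)/d_j$ converges to a half-plane $\Pi\supset B_1(0)$. On compact subsets of $\Pi$ we have $\Delta W_j=O(d_j)$.

So a further subsequence of $W_j$ converges locally uniformly in $\R^2$, and in $C^1$ near $0$, to a Lipschitz function $W$ that is harmonic in $\Pi$ and vanishes outside $\Pi$. By odd reflection and Liouville's theorem, $W$ is a multiple of $\dist(\cdot,\pa\Pi)$ in $\Pi$. As $W(0)=0$, we get $W\equiv0$. This contradicts $|\nabla W_j(0)|\ge C^{-1}$.
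\end{proof}

\begin{proof}[Proof of Theorem \ref{T31}]
For $\rho\le0$ the solutions are critical points of a strictly convex functional, and \eqref{coercive} holds with $\delta=1$. So let $0<\rho\le8\pi$.

\smallskip
\emph{Uniqueness.} Let $\tilde u\ne u$ be another solution, with density $\widetilde V$, and put $w=\log(\widetilde V/V)$. This function differs from $\tilde u-u$ by a constant, so it is of type (a) with $g(t)=1-e^t$. Set $A(t)=\int_{\{w<t\}}e^wV$. Then $F=n-A$ and $A'=e^tn'$. The absolutely continuous function
\[
Q_1=A(\rho-A)-e^tn(\rho-n)
\]
therefore satisfies
\[
Q_1'=e^t\big[2Fn'-n(\rho-n)\big].
\]
By Lemma \ref{L32}, $Q_1$ is nondecreasing and nonconstant. But $A=n=0$ at the left end of $T$, and $A=n=\rho$ at the right end. So $Q_1$ vanishes at both ends, a contradiction.

\smallskip
\emph{Nondegeneracy.} By Rellich's theorem, the infimum
\[
\kappa=\inf_{0\ne\varphi\in H^1_0(\Om)}\frac{\int_\Om|\nabla\varphi|^2}{\int_\Om V(\varphi-\ov\varphi)^2}
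\]
is positive and attained. If $\varphi$ is a minimizer, then $w=\varphi-\ov\varphi$ is of type (a) with $g(t)=-\kappa t$. Set $S(t)=-\int_{\{w<t\}}wV$. Then $F=\kappa S$ and $S'=-tn'$. The function
\[
Q_2=S(2n-\rho)-t\,n(\rho-n)
\]
vanishes at both ends of $T$, and
\[
Q_2'=\frac2\kappa Fn'-n(\rho-n).
\]
If $\kappa\le1$, Lemma \ref{L32} gives $\int_TQ_2'>0$, which is impossible. Hence $\kappa>1$, and \eqref{coercive} holds with $\delta=1-1/\kappa$.
\end{proof}

\section{Existence at the critical parameter}\label{sec4}

In this section $\rho=8\pi$, and
\[
I(u)=\frac12\int_\Om|\nabla u|^2-8\pi\log\int_\Om he^u,\qquad u\in H^1_0(\Om).
\]
The function $\Gt(\cdot,y)$ is the harmonic extension of $\frac1{2\pi}\log|\cdot-y|$ from $\pa\Om$. The maximum principle gives
\begin{equation}\label{Gbd}
\Gt\le\frac1{2\pi}\log\diam\Om,\qquad \lim_{x,y\to p}\Gt(x,y)=-\infty\quad\text{for }p\in\pa\Om .
\end{equation}
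For the limit, compare $\Gt(\cdot,y)$ with the harmonic extension of $\frac1{2\pi}\log(|\cdot-p|+\delta)$ when $|y-p|<\delta$. In particular $\log h+4\pi\gamma$ attains its maximum in $\Om$. We set
\[
\Theta=-8\pi\Big(1+\log\pi+\max_\Om(\log h+4\pi\gamma)\Big).
\]

Let $q$ be a critical point of $\log h+4\pi\gamma$, and put
\[
H(x)=\log\frac{h(x)}{h(q)}+8\pi\big(\Gt(x,q)-\gamma(q)\big).
\]
This function is harmonic in $\Om$ and $H(q)=0$. By the symmetry of $\Gt$, also $\nabla H(q)=0$. The mean of $e^H-1$ over $\pa B_r(q)$ is therefore $O(r^4)$, and we may define
\begin{equation}\label{Dh}
D_h(q)=\lim_{\ve\to0}\int_{\Om\setminus B_\ve(q)}\frac{e^H-1}{|x-q|^4}\,dx-\int_{\R^2\setminus\Om}\frac{dx}{|x-q|^4}.
\end{equation}

\begin{theorem}\label{T41}
Assume \eqref{hyp}. Then $\inf I\le\Theta$, and the following are equivalent:
\begin{itemize}
\item[(i)] problem \eqref{wmfe} has a solution at $\rho=8\pi$;
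\item[(ii)] $D_h(q)>0$ at every critical point $q$ of $\log h+4\pi\gamma$;
\item[(iii)] $D_h(q)>0$ at some maximum point $q$ of $\log h+4\pi\gamma$;
\item[(iv)] $\inf I<\Theta$.
\end{itemize}
\end{theorem}

The main point is the first of the next three lemmas. In the first two we translate so that $q=0$, use polar coordinates $(r,\theta)$, and write $B_r=B_r(0)$.

\begin{lemma}\label{L42}
If \eqref{wmfe} has a solution $u$ at $\rho=8\pi$, then $D_h(q)>0$ at every critical point $q$ of $\log h+4\pi\gamma$.
\end{lemma}

\begin{proof}
The function $w=H-4\log r-\log V$ differs from $8\pi G(\cdot,0)-u$ by a constant. It is of type (b), with $F=n$. Set
\[
A(t)=\int_{\{w<t\}}e^wV=\int_{\{w<t\}}\frac{e^H}{r^4}\,dx,\qquad Q_3=8\pi A-e^tn(8\pi-n).
\]
Since $A'=e^tn'$, we have $Q_3'=e^t[2Fn'-n(8\pi-n)]$. Also $Q_3$ vanishes at $t=\inf w$. By Lemma \ref{L32} it therefore suffices to prove that
\begin{equation}\label{limit}
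\lim_{t\to\infty}Q_3(t)=8\pi D_h(0).
\end{equation}

This is a Taylor expansion at the origin. Write
\[
\log\frac{V}{V(0)}=a(\theta)r+b(\theta)r^2+O(r^3),\qquad H=\eta(\theta)r^2+O(r^3).
\]
Since $\Delta H=0$ and $\Delta\log V=-V$,
\begin{equation}\label{means}
\int_0^{2\pi}a\,d\theta=\int_0^{2\pi}\eta\,d\theta=0,\qquad\int_0^{2\pi}b\,d\theta=-\frac\pi2V(0).
\end{equation}
Near the origin $\pa_rw<0$. So for large $t$ we have $\omega_t=\{w>t\}=\{r<R(\theta)\}$, where $R$ is determined by
\begin{equation}\label{Req}
e^t=\frac{e^{H(R,\theta)}}{R^4\,V(R,\theta)} .
\end{equation}
Put $\ve=(V(0)e^t)^{-1/4}$. Then $(\ve/R)^4=1+aR+O(R^2)$, and hence, uniformly in $\theta$,
\begin{equation}\label{R}
\frac1R=\frac1\ve+\frac a4+O(\ve).
\end{equation}
The symmetric difference of $\omega_t$ and $B_\ve$ thus has area $O(\ve^3)$, and on it $(e^H-1)r^{-4}=O(\ve^{-2})$. By \eqref{Dh},
\begin{equation}\label{Aexp}
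A(t)=D_h(0)+\int_{\R^2\setminus\omega_t}\frac{dx}{r^4}+O(\ve)+o(1)=D_h(0)+\int_0^{2\pi}\frac{d\theta}{2R^2}+o(1).
\end{equation}

Next, for $0\le s\le1$,
\[
\frac{V(sR,\theta)}{V(R,\theta)}=1-a(1-s)R+\Big(\frac{a^2}2(1-s)^2-b(1-s^2)\Big)R^2+O(R^3).
\]
Using \eqref{Req} on each ray, we obtain
\begin{align*}
e^tm(\omega_t)&=\int_0^{2\pi}\frac{e^{H(R,\theta)}}{R^2}\int_0^1\frac{V(sR,\theta)}{V(R,\theta)}\,s\,ds\,d\theta\\
&=\int_0^{2\pi}\Big(\frac1{2R^2}-\frac a{6R}+\frac{a^2}{24}-\frac b4+\frac\eta2\Big)d\theta+O(\ve)\\
&=\int_0^{2\pi}\frac{d\theta}{2R^2}+\frac\pi8V(0)+O(\ve).
\end{align*}
In the last step we used \eqref{means} and \eqref{R}; the two terms in $a^2$ cancel.

Finally $m(\omega_t)\sim\pi\ve^2V(0)$, so $e^tm(\omega_t)^2\to\pi^2V(0)$. Since $n=8\pi-m(\omega_t)$, these facts and \eqref{Aexp} give
\[
Q_3=8\pi\big(A-e^tm(\omega_t)\big)+e^tm(\omega_t)^2\longrightarrow8\pi D_h(0)-\pi^2V(0)+\pi^2V(0).
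\]
This is \eqref{limit}.
\end{proof}

The test functions in the next lemma are those of \cite[Section 4]{BL}.

\begin{lemma}\label{L43}
We have $\inf I\le\Theta$. The inequality is strict if $D_h(q)>0$ at a maximum point $q$ of $\log h+4\pi\gamma$.
\end{lemma}

\begin{proof}
Let $q=0$ be a maximum point. Dilating the plane by a factor $s$ subtracts $16\pi\log s$ from both $I$ and $\Theta$, and multiplies $D_h$ by $s^{-2}$. So we may assume $\ov{B_1}\subset\Om$. Write $G$ and $\Gt$ for $G(\cdot,0)$ and $\Gt(\cdot,0)$, and define $u_\ve=U_\ve+8\pi\Gt\in H^1_0(\Om)$, where
\[
U_\ve=2\log\frac{1+\ve^2}{r^2+\ve^2}\quad\text{for }r\le1,\qquad U_\ve=-4\log r\quad\text{for }r\ge1 .
\]
Outside $B_1$ we have $u_\ve=8\pi G$. Green's formula and the mean value property give
\[
\int_{\Om\setminus B_1}|\nabla G|^2=\gamma(0)-\int_{B_1}|\nabla\Gt|^2,\qquad\int_{B_1}\nabla U_\ve\cdot\nabla\Gt=0 .
\]
Therefore
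\begin{align*}
\frac1{16\pi}\int_\Om|\nabla u_\ve|^2&=4\pi\gamma(0)+\log\frac{1+\ve^2}{\ve^2}-\frac1{1+\ve^2}\\
&=4\pi\gamma(0)-\log\ve^2-1+2\ve^2+O(\ve^4).
\end{align*}
Next, $he^{u_\ve}=h(0)e^{8\pi\gamma(0)}e^{H+U_\ve}$, and
\begin{align*}
\int_\Om e^{H+U_\ve}&=\int_{\R^2}e^{U_\ve}+\int_\Om(e^H-1)e^{U_\ve}-\int_{\R^2\setminus\Om}\frac{dx}{r^4}\\
&=\frac\pi{\ve^2}+2\pi+D_h(0)+o(1).
\end{align*}
Here the middle integral is treated by averaging over circles in $B_1$ and then using dominated convergence. This is legitimate because the circular mean of $e^H-1$ is $O(r^4)$ and $e^{U_\ve}\le4r^{-4}$ for $\ve\le1$. Combining the two expansions,
\[
I(u_\ve)=\Theta-8D_h(0)\,\ve^2+o(\ve^2),
\]
which proves both claims.
\end{proof}

For $h\equiv1$ the last lemma is due to Caglioti, Lions, Marchioro and Pulvirenti \cite{CLMP2}.

\begin{lemma}\label{L44}
If $\inf I<\Theta$, then $I$ has a minimizer.
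\end{lemma}

\begin{proof}
Take a minimizing sequence $u_j\in C_c^\infty(\Om)$, and put
\[
f_j=\frac{he^{u_j}}{\int_\Om he^{u_j}},\qquad z_j=8\pi\int_\Om G(\cdot,y)f_j(y)\,dy,\qquad E_j=\frac1{16\pi}\int_\Om|\nabla z_j|^2 .
\]
Then $z_j\in H^1_0(\Om)$ and $E_j=4\pi\iint G(x,y)f_j(x)f_j(y)$. Since $\int\nabla u_j\cdot\nabla z_j=8\pi\int f_ju_j$, completing the square gives
\begin{equation}\label{dual}
\frac{I(u_j)}{8\pi}=\frac1{16\pi}\int_\Om|\nabla(u_j-z_j)|^2+\int_\Om f_j\log\frac{f_j}h-E_j .
\end{equation}
We may assume that $f_j\,dx$ converges weakly to a probability measure $\nu$ on $\ov\Om$.

By \eqref{dual} and Theorem \ref{TB},
\[
\frac{I(u_j)}{8\pi}\ge-1-\log\pi-\iint\big(\log h(x)+4\pi\Gt(x,y)\big)f_j(x)f_j(y).
\]
If $\nu$ were a Dirac mass, then \eqref{Gbd} and the continuity of $\Gt$ in $\Om\times\Om$ would give $\liminf I(u_j)\ge\Theta$. So $\nu$ is not a Dirac mass. Consequently there are $r>0$ and $\sigma\in(0,1)$ such that $\int_{B_r(x)}f_j\le\sigma$ for all $x$ and all large $j$.

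Fix $\alpha\in(2\sigma,2)$. Apply Young's inequality $fs\le f\log^+f+e^s$ with $f=f_j(y)$ and $s=-\alpha\log|x-y|$. Multiply by $f_j(x)$ and integrate over $\{|x-y|<r\}$. Since $\alpha<2$, this gives
\[
\alpha\iint_{\{|x-y|<r\}}\log\frac1{|x-y|}\,f_j(x)f_j(y)\le\sigma\int_\Om f_j\log^+f_j+C .
\]
By \eqref{Gbd}, $4\pi G(x,y)\le-2\log|x-y|+C$. Hence
\[
E_j\le\frac{2\sigma}\alpha\int_\Om f_j\log^+f_j+C .
\]
Since $2\sigma/\alpha<1$ and $\int f_j\log(f_j/h)\ge\int f_j\log^+f_j-C$, identity \eqref{dual} bounds both $\int f_j\log^+f_j$ and $\int|\nabla(u_j-z_j)|^2$. Then $E_j$ is bounded too, and so $u_j$ is bounded in $H^1_0(\Om)$. By the Moser--Trudinger inequality and Rellich's theorem, $u\mapsto\int_\Om he^u$ is sequentially weakly continuous. Any weak limit of a subsequence of $u_j$ is therefore a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T41}]
Lemma \ref{L42} gives (i)$\Rightarrow$(ii). Since the maximum of $\log h+4\pi\gamma$ is attained in $\Om$, (ii) implies (iii). Lemma \ref{L43} gives $\inf I\le\Theta$ and (iii)$\Rightarrow$(iv). A minimizer of $I$ solves \eqref{wmfe}, so Lemma \ref{L44} gives (iv)$\Rightarrow$(i).
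\end{proof}

\end{document}
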